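\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{question}{Question}
\newtheorem{invariant}{Invariant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\thin}{\texttt{thin-out}}

\begin{document}

\title{Fully Dynamic Almost-Maximal Matching:\\ Worst-Case Time Bounds from a Fixed Timetable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charikar and Solomon proved that a $(1-\eps)$-maximal matching of a fully dynamic graph can be maintained, against an oblivious adversary, in worst-case update time $O(\max\{\log^7 n/\eps,\log^5 n/\eps^4\})$. Their time bound always holds, and almost-maximality holds in expectation and with high probability. We give a short, self-contained proof of this theorem, with the update time improved to $O(\log^2 n/\eps)$.

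The algorithm has one procedure, which matches random edges until a prescribed number of edges is left. It runs this procedure at $O(\log n)$ scales, on a timetable that depends neither on the graph nor on the random choices. No computation is ever repaired or aborted. The only probabilistic tools are linearity of expectation, Markov's inequality and independent repetition.
\end{abstract}

\section{Introduction}

A \emph{fully dynamic} graph is a sequence $G_0,G_1,\ldots$ of graphs on the same $n$ vertices, in which $G_0$ has no edges and each update inserts or deletes one edge. To \emph{maintain} a matching is to keep a data structure that tells in constant time whether a given edge is matched. The adversary is \emph{oblivious}: the updates are fixed in advance, and the algorithm sees them one at a time.

In FOCS'11, Baswana, Gupta and Sen \cite{BGS11} showed how to maintain a maximal matching in $O(\log n)$ expected \emph{amortized} update time, which Solomon \cite{Sol16} later reduced to a constant. Polylogarithmic \emph{worst-case} bounds proved harder. Bhattacharya, Henzinger and Nanongkai \cite{BHN17} obtained one for $(2+\eps)$-approximate vertex cover and fractional matching. For integral matching, such bounds were found independently by Arar et al.\ \cite{ACCSW18} and by Charikar and Solomon \cite{CS18}.

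The guarantee of \cite{CS18} is stronger than an approximation ratio. Define the \emph{deficiency} of a matching $M$ in $G$ as the least number of vertices whose removal leaves a graph in which $M$ is a maximal matching. Following \cite{PS16,CS18}, $M$ is \emph{$(1-\eps)$-maximal}, or \emph{almost-maximal}, if its deficiency is at most $\eps\mu(G)$, where $\mu(G)$ is the maximum matching size. The main theorem of \cite{CS18} maintains a matching that is $(1-\eps)$-maximal in expectation and with high probability, with a deterministic worst-case update time of $O(\max\{\log^7 n/\eps,\log^5 n/\eps^4\})$. Its proof is long and delicate.

Other routes have been found since. In SODA'19, Bernstein, Forster and Henzinger \cite{BFH19} gave a reduction from worst-case time bounds that hold with high probability to bounds on the expected time of each update. Applied to a modification of \cite{BGS11}, it yields a maximal matching in $O(\log^5 n)$ time. In FOCS'19, Behnezhad et al.\ \cite{BDHSS19} applied the same reduction to the greedy matching under a random edge order. This is the simplest earlier route that we know. It needs a degree-reduction lemma for the greedy matching, a bound on the changes caused by an update, a procedure for tracing those changes, and the backlog analysis of \cite{BFH19}. Bhattacharya et al.\ \cite{BKSW23} maintain an almost-maximal matching even against an adaptive adversary. Each of these works achieves something that \cite{CS18} does not, and each needs substantial machinery.

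\begin{question}
Does the theorem of \cite{CS18} have a short proof from first principles?
\end{question}

We give such a proof. It yields a deterministic worst-case update time of $O(\log^2 n/\eps)$, over update sequences of any length, with almost-maximality in expectation and with high probability (Theorem~\ref{main}). It uses no result from the literature on dynamic graphs. One more paragraph recovers the deterministic theorem of \cite{CS18} for the offline model (Theorem~\ref{offline}).

\subsection{A Technical Overview}

\noindent{\bf The framework of \cite{CS18}.~}
That algorithm repairs its matching locally, moving vertices between levels. Four families of schedulers work concurrently on one structure. The proof analyzes two balls-and-bins games, resolves the conflicts between schedulers, and uses a shuffling game to control the bias of surviving matched edges. Small matchings are handled by a second algorithm.

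\medskip\noindent{\bf Our approach.~}
Build a matching greedily from random edges, but stop once fewer than $k$ edges are available. Every choice is then made among $k$ edges. So any $\eps k$ deletions destroy, in expectation, at most an $\eps$-fraction of the matching, whatever its size. The edges left over are passed to a second run with threshold $k/2$, then to a third with threshold $k/4$, and so on. A run with threshold $k$ receives $O(k)$ edges and stays useful for $\Theta(\eps k)$ updates. Repeating it forever therefore costs $O(1/\eps)$ time per update.

For a worst-case bound, each run is spread over $\Theta(\eps k)$ updates, and reads the last \emph{finished} run of the level above. The delays form a geometric series, so the run with threshold $k$ that contributes to the current output is only $O(\eps k)$ updates old. A finished run is never modified, so there are no conflicts. The timetable is fixed, so the deletions that a run must survive do not depend on any random choice. This gives almost-maximality in expectation, and the best of $O(\log n)$ independent copies gives it with high probability.

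\medskip\noindent{\bf Earlier uses of these ideas.~}
Hiding a matched edge in a large random pool is the principle of \cite{BGS11}. Gupta and Peng \cite{GP13} recompute a matching periodically and spread the work over time. Abboud et al.\ \cite{AAGPS19} keep deleted random pivots until a rebuild, in an amortized algorithm for set cover, and Lattanzi et al.\ \cite{LMNTZ20} use geometrically shrinking pools for submodular maximization. Background rebuilding at every scale goes back to Overmars and van Leeuwen \cite{OvL81}, and is used for matching and covering in \cite{BHNW21,Kis22,SUZ24}. Answering from one of several independent copies is taken from \cite{BFH19}.

The closest work is that of Behnezhad and Khanna \cite{BK22}. They lazily rebuild a hierarchy of greedy layers on sampled edges, and obtain, among other trade-offs, a $(2+\eps)$-approximation in polylogarithmic worst-case time. They bound the size of each layer's input by a sparsification lemma, and set the rebuilding periods using estimates of the matching size, for which they call another dynamic algorithm. What we add is the combination of a stopping rule that counts edges with a timetable that never reacts. The size bound then holds by definition, and the matching size plays no part in the algorithm.

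\subsection{Organization}

Section~\ref{alg} defines the algorithm and Section~\ref{impl} bounds its update time. Section~\ref{max} proves almost-maximality and derives the main results. Section~\ref{discuss} lists open problems.

\section{The Update Algorithm, Part I: One Procedure and a Timetable}\label{alg}

Let $n\ge2$ and $0<\eps\le1/2$. Logarithms are in base 2. We work on a RAM with $\Theta(\log n)$-bit words, where drawing a random word takes constant time and vertex-indexed arrays are initially zero.

Write $E_t$ for the edge set of $G_t$, with $E_t=\emptyset$ for $t\le0$, and put $\mu_t=\mu(G_t)$. Each insertion is regarded as creating a new edge, even if its endpoints were adjacent before, so a deleted edge never returns. An edge \emph{avoids} a matching $M$ if it has no endpoint in the set $V(M)$ of matched vertices.

\subsection{Procedure $\thin(F,k)$}

The input is an array $F$ of edges and a power of two $k$.
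\begin{quote}
Start with $M=\emptyset$. While $|F|\ge k$, pick one of the first $k$ edges of $F$ uniformly at random, add it to $M$, and remove from $F$ all edges at its two endpoints. Return $M$ and the array $R$ of the remaining edges.
\end{quote}

\begin{lemma}\label{thin}
(a) $M$ is a matching, $R$ consists of the input edges that avoid $M$, and $|R|<k$.\\
(b) The procedure always takes $O(|F|+1)$ time.\\
(c) For every fixed edge set $D$, we have $\Ex|M\cap D|\le \frac{|D|}{k}\cdot\Ex|M|$.
\end{lemma}

\begin{proof}
Item (a) is immediate. For (b), build the incidence lists of $F$, and let each edge remember its position in the array. An edge is removed by moving the last entry into its place. The list of a vertex is scanned only when that vertex gets matched, hence at most once.

For (c), let $A_j$ be the event that there is a $j$th pick. Given any outcome of the earlier picks for which $A_j$ holds, the $j$th pick is uniform among $k$ edges, so it lies in $D$ with probability at most $|D|/k$. Hence $\Ex|M\cap D|\le\frac{|D|}{k}\sum_j\Prob(A_j)=\frac{|D|}{k}\cdot\Ex|M|$.
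\end{proof}

\subsection{\emph{Jobs}: the timetable and the invariant}

Let $L=\lceil2\log n\rceil$, and let $K$ be the least power of two with $K\ge15/\eps$. The \emph{levels} $0,1,\ldots,L$ have thresholds\footnote{A threshold above $n^2$ is never reached, so it can be stored as $\infty$.}
$$k_0=1,\qquad k_\ell=K\cdot2^\ell\quad(1\le\ell\le L).$$
For each level $\ell$ and each multiple $s$ of $2^\ell$ there is a \emph{job} $J=(\ell,s)$. It runs during its \emph{slot}, the updates $s,\ldots,s+2^\ell-1$, and produces a matching $M(J)$ and an array $R(J)$. Jobs with $s\le0$ are not executed, and their outputs are empty.

For $\ell<L$, the \emph{parent} of $(\ell,s)$ is the last level-$(\ell+1)$ job whose slot ends before $s$. It starts at time $s-2\cdot2^\ell$ or $s-3\cdot2^\ell$. The parent of a level-$L$ job is the preceding level-$L$ job. The \emph{chain} of $J$ consists of $J$, its parent, its parent's parent and so on, ending with the first level-$L$ job reached. Let $N(J)$ be the union of the matchings of the jobs in this chain. Summing the gaps between starting times gives:

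\begin{observation}\label{age}
If $(\ell,s)$ is in the chain of $(j,r)$, then $0\le r-s\le3(2^\ell-2^j)$.
\end{observation}

A job $J=(\ell,s)$, whose parent $P$ started at time $s'$, does the following.
\begin{enumerate}
\item Scan $R(P)$ and the edges inserted at times $s'+1,\ldots,s$. Put in $F(J)$ those that belong to $E_s$ and avoid $N(P)$.
\item Compute $(M(J),R(J))=\thin(F(J),k_\ell)$, with fresh random bits.
\end{enumerate}
Both steps ignore all updates after time $s$. A level-$L$ job matches nothing, since $|E_s|<n^2\le k_L$. Thus $N(J)=N(P)\cup M(J)$ at every level, both sides being empty at level $L$.

\begin{invariant}\label{inv}
For every job $J=(\ell,s)$, the edges of $N(J)$ are vertex-disjoint, and $R(J)$ consists of the edges of $E_s$ that avoid $N(J)$.
\end{invariant}

\begin{proof}
We use induction on $s$, the case $s\le0$ being trivial. An edge of $E_s$ that avoids $N(P)$ was either inserted after time $s'$, or belongs to $E_{s'}$ and hence to $R(P)$. So $F(J)$ consists of exactly the edges of $E_s$ that avoid $N(P)$. Now apply Lemma~\ref{thin}(a).
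\end{proof}

\noindent{\bf The output.~}
The job $(0,t)$ starts and finishes within update $t$. Let $N_t=N((0,t))$, and split it into
$$M_t=N_t\cap E_t\qquad\text{and}\qquad X_t=N_t\setminus E_t.$$
The output at time $t$ is the matching $M_t$. We call the edges of $X_t$ \emph{stale}.

\section{The Update Algorithm, Part II: Data Structures and Update Time}\label{impl}

\begin{lemma}\label{time}
The algorithm can be implemented in $O(KL)$ time per update, for every outcome of its random choices. After update $t$ it knows $|X_t|$, and for any vertex it can report in constant time the incident edge of $N_t$, if there is one, and whether that edge is stale.
\end{lemma}

\begin{proof}
\emph{Edges.} Each edge has a record holding its endpoints and, once it is deleted, its deletion time. An update finds or creates the record in $O(\log n)$ time, using a balanced search tree of the current edges, and is appended to a log. A job reads the recent insertions from the log, and tests membership in $E_s$ by looking at the deletion time.

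\emph{Workspaces.} Each level has three workspaces, which its jobs use in rotation. A workspace holds the arrays of its job $J$, including a vertex-indexed array giving the edge of $M(J)$ at each vertex. A job begins by erasing the entries written by the previous occupant. So the output of $(\ell,s)$ is intact at all times before $s+3\cdot2^\ell$. This is long enough: by Observation~\ref{age}, a job $(j,r)$ with $(\ell,s)$ in its chain ends at time $r+2^j-1<s+3\cdot2^\ell$. The only other reader is, for $\ell=L$, the next level-$L$ job, which ends before time $s+2\cdot2^L$.

\emph{Lookups.} There are $O(\log n)$ workspaces, so a set of them fits in $O(1)$ words. Each vertex stores the set of workspaces in which it is matched. Each job stores the set of workspaces of its chain, computed from that of its parent. A bitwise AND of the two sets tells whether $v\in V(N(J))$. The result has at most one nonzero bit, whose position, read from a precomputed table of size $O(n)$, names the workspace holding the edge. This serves both Step~1 and the queries.

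\emph{Counting stale edges.} Each workspace counts the deleted edges of its matching. A job increments the counter when it picks an edge that is already deleted. When an edge is deleted, we look it up in all $O(L)$ workspaces and increment the counters of those that have matched it. Then $|X_t|$ is the sum of the counters along the chain of $(0,t)$.

\emph{Time.} By Lemma~\ref{thin}(a), a level-$\ell$ job scans fewer than $2K\cdot2^\ell+3\cdot2^\ell$ edges. By Lemma~\ref{thin}(b) it takes $O(K2^\ell)$ constant-time steps, including the erasure. It therefore finishes within its slot if it performs $O(K)$ steps after each update. Exactly one job per level is running at any time, for a total of $O(KL)$.

Finally, no job handles an update, or an edge deleted by an update, more than $7\cdot2^L$ updates later. So we keep only the last $8\cdot2^L$ log entries, discard a record when its deletion leaves the log, and store times modulo $16\cdot2^L$. The bounds thus hold for sequences of any length.
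\end{proof}

\section{Proof of Almost-Maximality}\label{max}

\subsection{Few edges are stale}

\begin{lemma}\label{cover}
$V(N_t)$ is always a vertex cover of $G_t$, and $M_t$ has deficiency at most $2|X_t|$.
\end{lemma}

\begin{proof}
Since $k_0=1$, the array $R((0,t))$ is empty. By Invariant~\ref{inv}, no edge of $E_t$ avoids $N_t$. Removing the $2|X_t|$ vertices of $V(X_t)$ from $G_t$ leaves $M_t$ intact, and every remaining edge has an endpoint in $V(M_t)$.
\end{proof}

\begin{lemma}\label{stale}
For every $t$, we have $\Ex[\,2|X_t|\,]\le\eps\mu_t/2$.
\end{lemma}

\begin{proof}
Let $J_\ell=(\ell,s_\ell)$, for $0\le\ell\le L$, be the chain of $(0,t)$, and let $D_\ell=E_{s_\ell}\setminus E_t$. The stale edges of $M(J_\ell)$ are those in $D_\ell$. By Observation~\ref{age},
\begin{equation}\label{few}
|D_\ell|~\le~t-s_\ell~\le~3(2^\ell-1)~\le~3k_\ell/K .
\end{equation}
The time $s_\ell$ depends only on $t$ and $\ell$, and the adversary is oblivious, so $D_\ell$ is a fixed set. The random bits of $J_\ell$ are independent of its input array $F(J_\ell)$. Conditioning on that array, applying Lemma~\ref{thin}(c) and averaging, we get $\Ex|M(J_\ell)\cap D_\ell|\le\frac3K\,\Ex|M(J_\ell)|$. Sum over the levels and use $|M_t|\le\mu_t$:
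$$\Ex|X_t|~\le~\frac3K\,\Ex|N_t|~\le~\frac3K\bigl(\mu_t+\Ex|X_t|\bigr).$$
Hence $\Ex|X_t|\le3\mu_t/(K-3)\le\eps\mu_t/4$.
\end{proof}

\subsection{Corollaries: the main results}

\begin{theorem}[oblivious adversary]\label{main}
Fix a constant $c\ge1$ and let $0<\eps\le1/2$. Over any sequence of edge updates to an initially empty $n$-vertex graph, a matching and a vertex cover can be maintained with constant query time and a deterministic worst-case update time of $O(\log^2n/\eps)$, so that the following holds at every time $t$, both in expectation and with probability at least $1-n^{-c}$. The matching has deficiency at most $\eps\mu_t$, and the matching and the cover are $(2+\eps)$-approximations of the maximum matching and the minimum vertex cover.
\end{theorem}

\begin{proof}
Run $q=\lceil c\log n\rceil$ independent copies of the algorithm. After update $t$, select a copy with the smallest $|X_t|$, and answer queries from its matching $M_t$ and its cover $V(N_t)$. By Lemma~\ref{time}, the update time is $O(qKL)=O(\log^2n/\eps)$.

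The selected $|X_t|$ is at most that of the first copy, so it too satisfies Lemma~\ref{stale}. By that lemma and Markov's inequality, each copy has $2|X_t|>\eps\mu_t$ with probability at most $1/2$ (with probability zero if $\mu_t=0$). The selected copy does so only if all copies do, which has probability at most $2^{-q}\le n^{-c}$. Lemma~\ref{cover} now gives both bounds on the deficiency.

Let $\tau_t$ be the minimum vertex cover size. By Lemma~\ref{cover},
$$|M_t|~\le~\mu_t~\le~\tau_t~\le~|V(N_t)|~=~2|M_t|+2|X_t|.$$
If $2|X_t|\le\eps\mu_t$, then $|V(N_t)|\le(2+\eps)\tau_t$ and $\mu_t\le\frac{2}{1-\eps}|M_t|\le(2+4\eps)|M_t|$. The same inequalities hold for the expectations, by linearity. Running the algorithm with $\eps/4$ in place of $\eps$ completes the proof.
\end{proof}

\noindent{\bf Remarks.~}
(1) By a union bound, with a larger $c$, the guarantee holds simultaneously at any polynomial number of time steps.
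(2) The output may change by many edges in one update. The same is true of the main theorem of \cite{CS18}, as the second remark after it points out.

\medskip
In the \emph{offline model} of \cite[Section~6.4]{CS18}, the algorithm has limited access to the future. There is a constant $0<\alpha\le1$ and an oracle that, given a nonempty set $S$ of edges of some $G_s$ with a common endpoint, returns an edge $e\in S$ in $O(|S|)$ time. If $e$ is ever deleted, then by that time at least $\alpha|S|$ edges of $S$ have been deleted. The update time obtained in \cite{CS18} for this model is $O(\log^6n/\eps)$. For an amortized algorithm with full lookahead, see \cite{GI18}.

\begin{theorem}[offline model]\label{offline}
In the offline model, a $(1-\eps)$-maximal matching can be maintained deterministically with a worst-case update time of $O(\log^2n/\eps)$.
\end{theorem}

\begin{proof}
Run one copy, with $K$ the least power of two that is at least $24L/(\alpha\eps)$. Change the pick in $\thin$: take a vertex of maximum degree in the current $F$, as in \cite{AAGPS19}, and give the star of its edges in $F$ to the oracle. Degrees only decrease, so keeping the vertices in buckets by degree preserves the linear running time. The update time is $O(KL)=O(\log^2n/\eps)$.

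Fix $t$, and define $J_\ell$ and $D_\ell$ as in Lemma~\ref{stale}. Suppose that $J_\ell$ picks at least one edge, and let $d$ be the maximum degree at its last pick. At that moment $F$ contains at least $k_\ell-|D_\ell|\ge k_\ell/2$ edges of $E_t$, by (\ref{few}). A maximal matching of these edges shows that $\mu_t\ge k_\ell/(4d)$. The stars given to the oracle are edge-disjoint and have at least $d$ edges each, and the star of a stale pick contains at least $\alpha d$ edges of $D_\ell$. So $J_\ell$ contributes at most
$$\frac{|D_\ell|}{\alpha d}~\le~\frac{3k_\ell}{\alpha Kd}~\le~\frac{12\mu_t}{\alpha K}~\le~\frac{\eps\mu_t}{2L}$$
stale edges. Level $L$ contributes none, so $2|X_t|\le\eps\mu_t$, and Lemma~\ref{cover} applies.
\end{proof}

\section{Discussion and Open Problems}\label{discuss}

One logarithmic factor in our update time counts the levels, and the other counts the copies. If almost-maximality is needed only in expectation, Lemmas~\ref{time}, \ref{cover} and~\ref{stale} give a worst-case update time of $O(\log n/\eps)$ with a single copy. Can this bound be made independent of $n$?

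The argument uses both the slack $\eps$, which lets stale edges wait for their turn in the timetable, and the obliviousness of the adversary. It does not give the exact maximality of \cite{BFH19,BDHSS19} or the adaptive guarantee of \cite{BKSW23}. It would be interesting to find equally short proofs of those results.

\end{document}
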